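# A short proof of the critical density formula for $\mathcal U$-bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky proved that the threshold $\tilde q_c$ of a two-dimensional bootstrap percolation model equals the supremum of its critical densities over any closed semicircle, and that $\tilde q_c=0$ unless the model is subcritical. We give a short, self-contained proof of both statements. The second, which previously needed a separate argument based on the work of Bollobás, Smith and Uzzell, becomes a corollary of the first.

## 1. The theorem

An *update family* $\mathcal U$ is a finite family of finite non-empty subsets of $\mathbb Z^2\setminus\{0\}$, called *rules*. A set $I\subset\mathbb Z^2$ is *closed* if, for every site $x$ and rule $U$, the inclusion $x+U\subset I$ implies $x\in I$. We write $[S]$ for the smallest closed set containing $S$. It is the set eventually infected by bootstrap percolation started from $S$. Under $\mathbb P=\mathbb P_q$, the random set $A\subset\mathbb Z^2$ contains each site independently with probability $q$.

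Write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm, and let $B_r=[-r,r]^2\cap\mathbb Z^2$. We identify unit vectors with angles and set
$$\mathbb H_u=\{x\in\mathbb R^2:\langle x,u\rangle<0\},\qquad V_{u,v}=\mathbb H_u\cap\mathbb H_v .$$
A direction $u$ is *unstable* if $\mathbb H_u$ contains a rule, and *stable* otherwise. The family is *subcritical* if every semicircle contains infinitely many stable directions.

For $V\subset\mathbb R^2$, let
$$f_V(r)=\mathbb P_q\big(0\notin[(A\cup V)\cap B_r]\big).$$
Call $V$ *good* (at $q$) if $\sum_n nf_V(n)<\infty$. Goodness is preserved when $V$ or $q$ increases, and every $V$ is good at $q=1$. Let $d(V)$ be the infimum of the $q\in[0,1]$ at which $V$ is good. As in [H1], the threshold $\tilde q_c$ and the *critical densities* $d_u$ are defined by
$$\tilde q_c=d(\varnothing),\qquad d_u^\pm=\lim_{\theta\downarrow0}d(V_{u,u\pm\theta}),\qquad d_u=\max(d_u^+,d_u^-).$$
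The limits exist because
$$V_{u,v}\subset V_{u',v'}\quad\text{whenever }u\le u'\le v'\le v<u+\pi. \tag{1}$$

**Theorem** (Hartarsky [H1, Theorem 3.1]). *For every update family,*
$$\tilde q_c=\sup_{u\in S^1}d_u=\inf_C\,\sup_{u\in C}d_u,$$
*where $C$ ranges over the closed semicircles. If $\mathcal U$ is not subcritical, then $\tilde q_c=0$.*

As in [H1], the proof also shows that $f_\varnothing(n)=\mathbb P_q(0\notin[A\cap B_n])$ decays exponentially for every $q>\tilde q_c$.

## 2. Previous work and what is new

The only earlier proof I know is the original one [H1, Section 4]. It grows a polygonal droplet one lattice line at a time and creates initial droplets by sprinkling. It then concludes with the Liggett–Schonmann–Stacey domination theorem [LSS] and a contour of infected blocks. The statement about non-subcritical families needs a second growth argument, for which the reader is asked to repeat the proof of Bollobás, Smith and Uzzell (see [BSU, Sections 5–7]).

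There are also arguments based on randomised algorithms [H1, Section 7; H2]. They concern exponential decay and do not give the directional formula.

What is new here is the proof. It is simpler in three ways.

1. **The second growth argument disappears.** A one-dimensional staircase shows that $d_u=0$ at every accumulation point of unstable directions (Lemma 3). This includes directions that border an interval of stable ones, so the formula itself gives $\tilde q_c=0$ for non-subcritical families. We use nothing from [BSU]: no quasi-stable directions, no description of the stable set, and no distinction between critical and supercritical families. In fact we reprove their result that these families percolate at every $q>0$ [BSU, Corollary 1.6], though not their quantitative bounds.

2. **The remaining growth process is replaced by a minimal counterexample.** We attach one event to each site of a cone. If all these events hold, the cone has no first uninfected site (Lemma 1). There are no layers or half-sides to track, and no sprinkling.

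3. **Domination and contours are replaced by a count of paths** (Lemma 2). This step needs no unstable direction, so families without one require no separate treatment.

The only outside tools are compactness, the ergodicity of product measure under translations, and the Chernoff bound $\mathbb P(\mathrm{Bin}(m,p)\le pm/2)\le e^{-pm/8}$.

Several ideas are borrowed. The shape of the polygon, and the plan of filling a box before applying a block argument, come from [H1]. Combining summable failure probabilities with ergodicity is the classical argument of Straley and van Enter [vE]. The link between uninfected sites and oriented paths goes back to Schonmann [S]. The path count is the standard one for finitely dependent percolation.

## 3. Filling a box

**Lemma 1.** *Let $C$ be a closed semicircle, and suppose that $q>d_u$ for all $u\in C$. Then there is an integer $K\ge1$ such that*
$$\mathbb P_q\big(B_n\subset[A\cap B_{Kn}]\big)\to1\quad\text{as }n\to\infty. \tag{2}$$

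*Proof.* **Step 1: a polygon with all corners but one good.** View $C$ as a real interval of length $\pi$. For each $u\in C$, choose $\delta_u\in(0,\pi/4)$ such that $V_{u-\delta_u,u}$ and $V_{u,u+\delta_u}$ are good. Finitely many of the intervals $(u-\delta_u,u+\delta_u)$ cover $C$. List their centres and endpoints as $u_0<\dots<u_k$, so that $\pi<u_k-u_0<2\pi$. Each $[u_{i-1},u_i]$ lies in a closed half of one of these intervals. By (1), the cones
$$V_i=V_{u_{i-1},u_i},\qquad 1\le i\le k,$$
are therefore good.

All gaps between the $u_j$ on the circle are less than $\pi$. So the tangents to the unit circle at $u_0,\dots,u_k$ bound a convex polygon with $k+1$ sides. Move the vertex between sides $k$ and $0$ to the origin, and shrink the polygon to fit in $[-1,1]^2$. Its interior is then
$$D=\{x:\langle x,u_j\rangle<h_j\text{ for }0\le j\le k\},$$
where $h_0=h_k=0$ and the other $h_j$ are positive. Put
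$$W=V_{u_0,u_k},\qquad g(x)=\max_{0<j<k}\langle x,u_j\rangle/h_j .$$
Then $tD=\{x\in W:g(x)<t\}$ for $t>0$. Since $D\subset[-1,1]^2$, we have $g(x)\ge\|x\|>0$ on $W$.

We claim that there is $c\in(0,1]$ such that every $x\in W$ has an index $i(x)$ with
$$x+\big(V_{i(x)}\cap B_{c\|x\|}\big)\subset g(x)D. \tag{3}$$
Indeed, the compact set $\Gamma=\{y\in\overline D:g(y)=1\}$ misses the vertex $0$, so it is covered by the open sets
$$O_i=\{y:\langle y,u_j\rangle<h_j\text{ for all }j\ne i-1,i\},\qquad1\le i\le k.$$
By compactness, there is $c\in(0,1]$ such that each square $y+[-c,c]^2$ with $y\in\Gamma$ lies in some $O_i$. Adding a vector of $V_i$ to $y$ makes the two remaining inequalities strict, so $y+(V_i\cap[-c,c]^2)\subset D$. Taking $y=x/g(x)$ and multiplying by $g(x)\ge\|x\|$ gives (3).

**Step 2: there is no first uninfected site.** For $x\in W\cap\mathbb Z^2$, define the event
$$G_x=\Big\{x\in\big[(A\cup(x+V_{i(x)}))\cap(x+B_{c\|x\|})\big]\Big\},$$
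and let $G=\bigcap_xG_x$. We claim that on $G$,
$$tD\cap\mathbb Z^2\subset[A\cap B_{2t}]\quad\text{for every }t>0. \tag{4}$$
Suppose not, and let $x$ minimise $g$ among the sites of $tD$ outside $I=[A\cap B_{2t}]$. By (3) and minimality, $I$ contains $x+(V_{i(x)}\cap B_{c\|x\|})$. It also contains $A\cap(x+B_{c\|x\|})$, since $\|x\|\le t$. As $I$ is closed, $G_x$ gives $x\in I$, a contradiction.

**Step 3: some translate of $G$ occurs.** Since the cones $V_i$ are good,
$$\sum_x\mathbb P(G_x^{\,c})\le\sum_{i=1}^k\sum_{m\ge1}8m\,f_{V_i}(\lfloor cm\rfloor)<\infty .$$
Choose $R$ so that the sites outside $B_R$ contribute less than $1$ to the sum on the left. Each $G_x$ is increasing and holds whenever $x\in A$, so $\mathbb P(A\cup B_R\in G)>0$. Since $q>0$,
$$\mathbb P(G)\ge q^{|B_R|}\,\mathbb P(A\cup B_R\in G)>0 .$$
By ergodicity, almost surely $A-z\in G$ for some $z\in\mathbb Z^2$. Hence, with probability tending to $1$ as $n\to\infty$, there is such a $z$ in $B_n$.

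Fix $y\in\mathbb Z^2$ and an integer $M\ge1$ with $y+[-2,2]^2\subset MD$. In particular $\|y\|\le M$. If $z\in B_n$ and $A-z\in G$, then (4) gives
$$ny+B_n\subset(z+MnD)\cap\mathbb Z^2\subset[A\cap(z+B_{2Mn})]\subset[A\cap(ny+B_{4Mn})].$$
By translation invariance, (2) holds with $K=4M$. ∎

## 4. From boxes to exponential decay

**Lemma 2.** *If $q<1$ and (2) holds, then $f_\varnothing$ decays exponentially.*

*Proof.* Put $N=(2K+1)^2$. Fix $n$ so large that $B_n$ contains every rule and the event in (2) fails with probability at most $16^{-N}$. Call $y\in\mathbb Z^2$ *bad* if
$$ny+B_n\not\subset[A\cap(ny+B_{Kn})].$$

Let $m\ge1$, and consider a configuration in which $0\notin I=[A\cap B_{(m+K)n}]$. Let $F$ be the set of sites reachable from $0$ by steps in $B_n$ without entering $I$.

The set $F$ is infinite. Indeed, for $x\in F$ and any rule $U$, the set $x+U$ contains a site outside $I$, and that site lies in $F$. So $\mathbb Z^2\setminus F$ is closed. If any finite set $F_0\ni0$ had a closed complement, we would have $\mathbb P(0\notin[A])\ge(1-q)^{|F_0|}>0$, contrary to (2).

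It follows that $\{\lfloor x/n\rfloor:x\in F\}$, with integer parts taken coordinatewise, is infinite and connected by steps in $B_1$. It therefore contains a self-avoiding path $0,y_1,\dots,y_m$ with such steps. Each $y_j$ is bad, because $ny_j+B_n$ meets $F$ while $ny_j+B_{Kn}\subset B_{(m+K)n}$.

There are at most $8^m$ possible paths. On each, at least $m/N$ vertices are congruent to one another modulo $2K+1$ in both coordinates. Their boxes $ny_j+B_{Kn}$ are disjoint, so they are bad independently. Hence
$$f_\varnothing\big((m+K)n\big)\le8^m\big(16^{-N}\big)^{m/N}=2^{-m}.$$
Since $f_\varnothing$ is non-increasing, the lemma follows. ∎

## 5. Limits of unstable directions

**Lemma 3.** *If $u$ is an accumulation point of unstable directions, then $d_u=0$.*

*Proof.* Since $\mathcal U$ is finite, a single rule $U$ lies in $\mathbb H_w$ for directions $w\ne\pm u$ arbitrarily close to $u$. Fix one such $w$, and use the linear coordinates
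$$a(x)=-\frac{\langle x,w\rangle}{\max_{s\in U}|s|},\qquad b(x)=-\langle x,u\rangle .$$
Every $s\in U$ satisfies $0<a(s)\le1$ and, by passing to the limit, $b(s)\ge0$.

In this proof, a *path* starts at $0$ and has steps in $U$. Along a path, $b$ never decreases, and the *columns* $\{\lfloor a\rfloor=i\}$, $i=0,1,\dots$, are visited in order with none skipped. Every site $x$ of a path satisfies $|x|\le La(x)$, where $L=\max_{s\in U}|s|/a(s)$.

Fix $q>0$. The cells
$$Q_{i,j}=\{x\in\mathbb Z^2:\lfloor a(x)\rfloor=i,\ \lfloor b(x)\rfloor=j\}$$
have bounded size, so there is $p>0$ with $\mathbb P(Q_{i,j}\subset A)\ge p$ for all $i,j$. Define a staircase by
$$J_0=0,\qquad J_{i+1}=J_i+\mathbf 1\{Q_{i,J_i}\subset A\}.$$
Each step examines a new column, so $J_m$ stochastically dominates $\mathrm{Bin}(m,p)$.

A path avoiding $A$ cannot cross the staircase: *each of its sites $x$ in column $i$ has $b(x)\ge J_{i+1}$.* Indeed, $b(x)\ge J_i$, by induction on $i$ and the monotonicity of $b$. If $J_{i+1}=J_i+1$, then $x\notin Q_{i,J_i}$, and so $b(x)\ge J_i+1$.

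Now let $V=V_{u,u+\theta}$ with $|\theta|\le p/(4L)$, and let $m\ge1$. Suppose that $0\notin I=[(A\cup V)\cap B_{2Lm}]$. Since $I$ is closed, some infinite path avoids $I$. Stop it at its first site $x$ in column $m$. All sites of the stopped path have Euclidean norm at most $L(m+1)\le2Lm$, so the stopped path avoids $A\cup V$. In particular $\langle x,v\rangle\ge0$ for some $v\in\{u,u+\theta\}$, and thus
$$J_m\le b(x)\le\langle x,v\rangle-\langle x,u\rangle\le|\theta|\,|x|\le pm/2 .$$
The Chernoff bound gives $f_V(2Lm)\le e^{-pm/8}$, so $V$ is good. Hence $d_u\le q$, and $q>0$ was arbitrary. ∎

## 6. Proof of the theorem

Goodness is monotone in $V$, so $d_u\le d(\varnothing)=\tilde q_c\le1$ for every $u$.

Conversely, let $C$ be any closed semicircle. If $\sup_{u\in C}d_u<q<1$, then $f_\varnothing$ decays exponentially by Lemmas 1 and 2, so $\tilde q_c\le q$. Therefore
$$\tilde q_c\le\sup_{u\in C}d_u\le\sup_{u\in S^1}d_u\le\tilde q_c .$$
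This proves the formula, together with exponential decay for $q>\tilde q_c$ (the case $q=1$ being trivial).

If $\mathcal U$ is not subcritical, some closed semicircle $C$ contains only finitely many stable directions. Every point of $C$, including its endpoints, is then an accumulation point of unstable directions. By Lemma 3, $\tilde q_c=\sup_{u\in C}d_u=0$. ∎
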